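\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\wh}{\widehat}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\title[Polynomial return-time sets in minimal systems]{A short proof of the finite-step structure theorem for polynomial return-time sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kousek proved that polynomial return-time sets in a minimal system agree, up to a set that is not piecewise syndetic, with those in the maximal $k$-step pronilfactor, where $k-1$ is the Host--Kra complexity of the polynomials. We give a short proof that assumes no earlier theorem on topological characteristic factors. The new ingredient is a uniform approximation of certain limits of multiple ergodic averages by continuous functions on nilsystems.
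\end{abstract}

\maketitle

\section{Introduction}

A \emph{system} $(X,T)$ consists of a compact metric space $X$ and a homeomorphism $T$ of $X$. For $p=(p_1,\ldots,p_d)\in\Z[n]^d$ and $U_1,\ldots,U_d\subset X$, the associated \emph{return-time set} is
\[
R_p(U_1,\ldots,U_d)=\{n\in\Z: T^{-p_1(n)}U_1\cap\cdots\cap T^{-p_d(n)}U_d\neq\emptyset\}.
\]
The tuple $p$ is \emph{essentially distinct} if no two of its entries differ by a constant. When $(X,T)$ is minimal, $\pi_k:X\to X_k$ denotes the map onto its maximal $k$-step pronilfactor, for $k\in\N\cup\{\infty\}$.

Recurrence can be lifted from $X_\infty$ to $X$. This is due to Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} for linear polynomials, and to Qiu, who built on their theorem, in general. We use the formulation of \cite{GKLMRR}.

\begin{theorem}[{cf.\ \cite[Theorem B]{Qiu}}]\label{lift}
Let $(X,T)$ be minimal, let $p\in\Z[n]^d$ be essentially distinct and let $U_1,\ldots,U_d\subset X$ be open. If $R_p((\pi_\infty U_1)^\circ,\ldots,(\pi_\infty U_d)^\circ)$ is nonempty, then so is $R_p(U_1,\ldots,U_d)$.
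\end{theorem}

Ye and Yu \cite{YY} showed that a finite step, depending only on $p$, suffices here. Glasscock, Koutsogiannis, Le, Moreira, Richter and Robertson \cite{GKLMRR} showed that the difference of the two sets in Theorem \ref{lift} is not piecewise syndetic, and asked whether a finite step suffices for this as well. Kousek answered their question with the following theorem, which we reprove. Here $c(p)$ is the Host--Kra complexity of $p$, recalled in Section \ref{seminorms}.

\begin{thmx}[{\cite[Theorem A]{Kousek}}]\label{main}
Let $p\in\Z[n]^d$ be essentially distinct, and let $k=c(p)+1$ or any larger integer. For every minimal system $(X,T)$ and all nonempty open $U_1,\ldots,U_d\subset X$, the set
\[
R_p((\pi_kU_1)^\circ,\ldots,(\pi_kU_d)^\circ)\setminus R_p(U_1,\ldots,U_d)
\]
is not piecewise syndetic.
\end{thmx}

The proof in \cite{Kousek} has three parts. The extension $X\to X_\infty$ is handled by \cite{GKLMRR}, and hence by \cite{Qiu} and \cite{GHSWY}. The extension $X_\infty\to X_k$ is handled by ergodic theory. The two are then joined using almost one-to-one modifications and residual sets of points with saturated orbit closures, as in \cite{HSY23,YY}.

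We prove the first part directly, need the second only on a nilmanifold, and replace the third by an elementary inclusion (Lemma \ref{inclusions}). The direct proof rests on the next result. Call an open subset of $X$ \emph{saturated} if it is the preimage of an open subset of $X_\infty$. A \emph{nil-Bohr$_0$ set} is a set $\{t\in\Z:T^ty\in W\}$, where $y$ is a point of a nilsystem and $W$ is an open neighborhood of $y$.

\begin{thmx}\label{key}
Let $(X,T)$ be minimal, let $p=(0,p_1,\ldots,p_d)$ be essentially distinct, and let $V_0,\ldots,V_d\subset X$ be open with $R_p(V_0,\ldots,V_d)\neq\emptyset$. Assume that $V_i$ is saturated whenever $\deg p_i\geq2$. Then there are a point $x\in V_0$ and a nil-Bohr$_0$ set $S$ such that, for each $t\in S$, infinitely many $h\in\N$ satisfy
\[
T^{t+p_i(h)}x\in V_i\qquad(1\leq i\leq d).
\]
\end{thmx}

Given Theorem \ref{key}, one short induction proves Theorem \ref{lift}, including the linear case. The induction is Bergelson's PET scheme \cite{PET}; its use in this problem, with side conditions on $X_\infty$ carried along, is due to Qiu \cite{Qiu}. The proof of Theorem \ref{key} is modelled on the continuity of cubic dual functions in \cite{HK09,HKM}. Lemma \ref{window} and the argument for Corollary \ref{simul} come from \cite{GKLMRR} (see also \cite[Section 3.3]{Kousek}). Lemma \ref{null} and Proposition \ref{nil} are a shortened form of the ergodic argument of \cite[Section 3.2]{Kousek}, which develops \cite{GHSY,YY}. All of these are proved below. Besides standard facts about nilsystems and uniformity seminorms, we quote only Theorems \ref{BL}, \ref{equi}, \ref{RP} and \ref{HKL}.

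\section{Preliminaries}

\subsection{Combinatorics}

A set $A\subset\Z$ is \emph{syndetic} if it meets every sufficiently long interval, \emph{thick} if it contains arbitrarily long intervals, and \emph{piecewise syndetic} if $\bigcup_{i\in I}(A-i)$ is thick for some finite interval $I$. Only the length of $I$ matters.

\begin{lemma}[{cf.\ \cite[Lemma 2.1]{GKLMRR}}]\label{window}
Let $B\subset A\subset\Z$, and suppose that $\{n:F+n\subset B\}$ is syndetic for every finite $F\subset A$. Then $A\setminus B$ is not piecewise syndetic.
\end{lemma}

\begin{proof}
Among the intervals of a given length, choose $I$ so that $F=A\cap I$ is largest. If $F+n\subset B$, then $A\cap(I+n)=F+n$ by maximality, so $I+n$ misses $A\setminus B$. Thus $\bigcup_{i\in I}((A\setminus B)-i)$ misses a syndetic set and is not thick.
\end{proof}

\subsection{Topological dynamics}

Let $(X,T)$ be minimal. For an open set $W\subset X$ put
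\[
\wh W=\pi_\infty^{-1}\big((\pi_\infty W)^\circ\big).
\]
This set is saturated, and it equals $W$ when $W$ is saturated. Translates and finite intersections of saturated sets are saturated. We write $U=(U_1,\ldots,U_d)$ and apply operations on sets to each entry. Note that $R_p(U)$ does not change if one polynomial is added to all the $p_i$, or if $U$ is pulled back by a factor map.

\begin{lemma}\label{inclusions}
For every $p\in\Z[n]^d$, $k\in\N$ and tuple $U$ of open subsets of $X$,
\[
R_p(U)\subset R_p(\wh U)\qquad\text{and}\qquad R_p(U)\subset R_p((\pi_kU)^\circ)\subset R_p(\pi_k\wh U).
\]
\end{lemma}

\begin{proof}
Let $\pi$ be a factor map on $X$. Finitely many translates of any closed ball of positive radius cover $X$, so the image of the ball has nonempty interior. Hence every open $W$ lies in the closure of $\pi^{-1}((\pi W)^\circ)$. Using this for $\pi_\infty$ and then for $\pi_k$, we also see that $\pi_kW$ lies in the closure of $(\pi_k\wh W)^\circ$.

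If $U_i,V_i$ are open and $U_i\subset\overline{V_i}$ for all $i$, then $R_p(U)\subset R_p(V)$, because $U_i\cap V_i$ is open and dense in $U_i$. All three inclusions follow.
\end{proof}

\subsection{Ergodic theory}

We write $Tf=f\circ T$. We need the polynomial Szemer\'edi theorem of Bergelson and Leibman \cite{BL}, in the uniform version of Bergelson and McCutcheon \cite{BM}.

\begin{theorem}\label{BL}
Let $(X,\mu,T)$ be an invertible probability preserving system, let $p_1,\ldots,p_d\in\Z[n]$, and let $f_1,\ldots,f_d:X\to[0,1]$ be measurable. If $\alpha(n)=\int\prod_iT^{p_i(n)}f_i\,d\mu$ is positive for some $n=a$, then
\[
\liminf_{N-M\to\infty}\frac1{N-M}\sum_{M<n\leq N}\alpha(n)>0.
\]
\end{theorem}

The usual statement has $p_i(0)=0$ and $f_i=1_E$. To get the form above, apply it to $p_i(n+a)-p_i(a)$ and $E=\bigcap_i\{T^{p_i(a)}f_i>\delta\}$ with $\delta$ small. Invariant measures of a minimal system have full support, so in such a system \emph{a nonempty return-time set of open sets is syndetic}.

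\subsection{Nilsystems and pronilsystems}

A \emph{$k$-step nilsystem} is a translation $T$ on $Y=G/\Gamma$, where $G$ is a $k$-step nilpotent Lie group and $\Gamma$ is a discrete cocompact subgroup. Its Haar measure is denoted by $m$. A \emph{$k$-step pronilsystem} is an inverse limit of these. The factor $X_k$ of a minimal system contains every factor of this kind, and $X_\infty$ is the inverse limit of the $X_k$.

Finite products of nilsystems are nilsystems, and every orbit closure in a nilsystem is a minimal, uniquely ergodic nilsystem \cite[Chapter 11]{HK18}. Consequently, finitely many factor maps onto nilsystems can be obtained from a single one by composing with continuous maps. This holds both for topological factors of a minimal system and for measurable factors of an ergodic system. In particular:
\begin{itemize}
\item[(N)] If $K_i\subset W_i$ for $1\leq i\leq d$, with $K_i$ finite and $W_i\subset X$ saturated, then there are a continuous factor map $\rho:X\to Y$ onto a minimal nilsystem and open sets $V_i\subset Y$ with $K_i\subset\rho^{-1}V_i\subset W_i$.
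\end{itemize}

\begin{theorem}[{Leibman \cite[Theorems A and B]{Lequi}}]\label{equi}
Let $y$ be a point of a nilmanifold $G/\Gamma$, and let $u(t,n)=a_1^{q_1(t,n)}\cdots a_r^{q_r(t,n)}$ with $a_j\in G$ and $q_j\in\Z[t,n]$. As $M,N\to\infty$, the measures $\frac1{MN}\sum_{t=1}^M\sum_{n=1}^N\delta_{u(t,n)y}$ converge weak$^*$. The limit is invariant under a closed connected subgroup $H$ of $G$ and is carried by finitely many $H$-orbits.
\end{theorem}

The fibers of $\pi_k$ are the classes of the regionally proximal relation of order $k$ \cite{HKM,SY}. We use one implication from the description of this relation by Huang, Shao and Ye. It concerns the visits of one orbit to one open set.

\begin{theorem}[{\cite[Theorem E]{HSY16}}]\label{RP}
Let $(X,T)$ be minimal, let $W\subset X$ be open, and let $y\in X$ satisfy $\pi_\infty y\in\pi_\infty W$. Then every nil-Bohr$_0$ set contains some $t$ with $T^ty\in W$.
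\end{theorem}

\subsection{Uniformity seminorms}\label{seminorms}

The Host--Kra factor $Z_k$ of an ergodic system $(X,\mu,T)$ is a measurable inverse limit of ergodic $k$-step nilsystems. A bounded function $f$ satisfies $\E(f|Z_k)=0$ exactly when $\nnorm{f}_{U^{k+1}}=0$. If $f$ is real and $\mu\times\mu=\int\nu_\omega\,d\omega$ is the ergodic decomposition, then
\begin{equation}\label{square}
\nnorm{f}_{U^{k+1}(\mu)}^{2^{k+1}}=\int\nnorm{f\otimes f}_{U^k(\nu_\omega)}^{2^k}\,d\omega\qquad(k\geq1).
\end{equation}
These facts are from \cite{HK05}. We regard conditional expectations as functions on $X$.

For a minimal nilsystem $Y=G/\Gamma$ we may assume that $G$ is generated by its identity component and the translating element. Then $Z_k$ is the $k$-step nilsystem $G/G_{k+1}\Gamma$, where $(G_j)$ is the lower central series; see \cite{Ziegler} and \cite[Chapters 10--12]{HK18}. The projection $\theta:Y\to Z_k$ is open, and $\E(\,\cdot\,|Z_k)$ is integration against Haar measure on its fibers. Hence, for open $V\subset Y$,
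\begin{equation}\label{positive}
\E(1_V|Z_k)>0\quad\text{on the open set }\theta^{-1}(\theta V).
\end{equation}

\begin{theorem}[Leibman \cite{Lconv}]\label{HKL}
Let $p_1,\ldots,p_d$ be nonconstant and essentially distinct. There is $s\in\N$, depending only on $d$ and the degrees, such that for bounded functions $f_1,\ldots,f_d$ on any ergodic system the limit
\[
D(f_1,\ldots,f_d)=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\prod_{i=1}^dT^{p_i(n)}f_i
\]
exists in $L^2$ and is unchanged when any $f_i$ is replaced by $\E(f_i|Z_s)$.
\end{theorem}

The \emph{Host--Kra complexity} $c(p)$ of an essentially distinct tuple is the least $c\geq0$ with the following property. In every ergodic system, if $f_1,\ldots,f_d$ are bounded and real and $\E(f_j|Z_c)=0$ for some $j$, then
\[
\alpha(n)=\int\prod_{i=1}^dT^{p_i(n)}f_i\,d\mu
\]
has Ces\`aro mean zero. It is finite by Theorem \ref{HKL}, since adding one polynomial to all the $p_i$ does not change $\alpha$. Raising the step by one gives mean zero for $|\alpha|$, by a standard argument (cf.\ \cite{BHK}).

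\begin{lemma}\label{null}
If $k>c(p)$ and $\E(f_j|Z_k)=0$ for some $j$, then $\frac1N\sum_{n=1}^N|\alpha(n)|\to0$.
\end{lemma}

\begin{proof}
By \eqref{square}, $f_j\otimes f_j$ is orthogonal to the factor $Z_{k-1}$ of almost every $\nu_\omega$. So $\int\prod_i(T\times T)^{p_i(n)}(f_i\otimes f_i)\,d\nu_\omega$ has mean zero. Integrating in $\omega$ shows that $\alpha(n)^2$ has mean zero.
\end{proof}

\section{Proof of main theorem}

We first use Theorem \ref{key} to lift return times from $X_\infty$ to $X$. We then prove Theorem \ref{key}, and finish by descending to step $k$ on a nilmanifold.

\subsection{A reduction to infinite-step pronilsystems}

\begin{proof}[Proof of Theorem \ref{lift}, assuming Theorem \ref{key}]
We are given $R_p(\wh U)\neq\emptyset$ and must show $R_p(U)\neq\emptyset$. Call $p_i$ \emph{active} if $U_i$ is not saturated, and let $P$ be the set of active polynomials. If $P$ is empty, or if the tuple has only one entry, there is nothing to prove.

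For $q\in P$, form the sequence whose $e$-th term, $e\geq1$, counts the different leading coefficients of the polynomials of degree $e$ in $P-q$. Compare such sequences at the last place where they differ; this is a well-ordering. The \emph{weight} of $P$ is the least of these sequences over $q\in P$. We induct on the weight, for tuples of all lengths at once.

Index the tuple by $0,\ldots,d$ so that the minimum is attained at $p_0$. After subtracting $p_0$ from every entry, we have $p_0=0$. The induction hypothesis gives:
\begin{itemize}
\item[$(*)$] The theorem holds whenever each active polynomial has the same leading term as some member of $P\setminus\{0\}$.
\end{itemize}
Indeed, in such a tuple subtract an active polynomial of least degree $e$, if there is one. The active leading terms of degree above $e$ stay the same, while in degree $e$ one leading coefficient disappears and the others are translated. So the weight is smaller than that of $P$.

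Let $V_i=U_i$ if $\deg p_i=1$, and $V_i=\wh U_i$ otherwise; in particular $V_0=\wh U_0$. Since $\wh V=\wh U$, we have $R_p(V)\neq\emptyset$ by $(*)$. Take $x\in\wh U_0$ and $S$ from Theorem \ref{key}.

By Theorem \ref{RP}, the sets $T^{-t}U_0$ with $t\in S$ cover the fiber of $\pi_\infty$ through $x$. The fiber is compact and $\pi_\infty$ is a closed map, so there are $t_1,\ldots,t_r\in S$ and a saturated open set $O$ with
\begin{equation}\label{cover}
x\in O\subset T^{-t_1}U_0\cup\cdots\cup T^{-t_r}U_0.
\end{equation}
For each $j$, choose one of the infinitely many $h_j$ with $T^{t_j+p_i(h_j)}x\in V_i$ for all $i\geq1$. Put
\[
q_{i,j}(n)=p_i(n+h_j)-p_i(h_j),\qquad U_{i,j}=T^{-t_j-p_i(h_j)}U_i\qquad(1\leq i\leq d,\ 1\leq j\leq r).
\]
If $\deg p_i\geq2$, then for each $i'$ the polynomial $p_i(n+h)-p_{i'}(n)$ is constant for at most one $h$. By taking the $h_j$ far apart, we therefore make all the nonlinear $q_{i,j}$ distinct. If $\deg p_i=1$, then $q_{i,j}$ does not depend on $j$. We obtain a new essentially distinct tuple, with sets attached as follows:
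\begin{itemize}
\item the polynomial $0$, with the set $O$;
\item each linear $q_{i,1}$, with the set $\bigcap_jU_{i,j}$;
\item each nonlinear $q_{i,j}$, with the set $U_{i,j}$.
\end{itemize}
The point $x$ lies in the sets of the first two kinds, and in $\wh U_{i,j}$ for those of the third kind. By Lemma \ref{inclusions}, $0$ is a return time once every attached set $W$ is replaced by $\wh W$. Moreover, $O$ is saturated, and $q_{i,j}$ can be active only if $p_i$ is. So $(*)$ applies, and gives $n\in\Z$ and $y\in O$ with $T^{q_{i,j}(n)}y\in U_{i,j}$ for all $i,j$. That is,
\[
T^{p_i(n+h_j)}(T^{t_j}y)\in U_i\qquad(1\leq i\leq d,\ 1\leq j\leq r).
\]
By \eqref{cover}, $T^{t_j}y\in U_0$ for some $j$, and then $n+h_j\in R_p(U)$.
\end{proof}

\begin{corollary}\label{simul}
In the setting of Theorem \ref{lift}, if $F\subset R_p(\wh U)$ is finite, then $\{n:F+n\subset R_p(U)\}$ is syndetic.
\end{corollary}

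\begin{proof}
For $a\in F$, the open set $W_a=\bigcap_iT^{-p_i(a)}\wh U_i$ is nonempty. By minimality there are $r_a\in\Z$ with $\bigcap_aT^{-r_a}W_a\neq\emptyset$. For a large integer $L$, the polynomials
\[
q_{a,i}(n)=p_i(n+a)+Lan+r_a\qquad(a\in F,\ 1\leq i\leq d)
\]
are essentially distinct. With $\wh U_i$ attached to $q_{a,i}$, the time $0$ is a return time. With $U_i$ attached instead, the return-time set is therefore nonempty by Theorem \ref{lift}, and so syndetic by Theorem \ref{BL}. Each $n$ in it satisfies $n+a\in R_p(U)$ for all $a\in F$, since $Lan+r_a$ does not depend on $i$.
\end{proof}

\subsection{A key intermediate result}

We now prove Theorem \ref{key}. Fix nonconstant, essentially distinct $p_1,\ldots,p_d$, put $p_0=0$, and let $D$ be as in Theorem \ref{HKL}.

\begin{lemma}\label{continuous}
If $g_1,\ldots,g_d$ are continuous functions on a minimal nilsystem $Y=G/\Gamma$, then $\varphi=D(g_1,\ldots,g_d)$ agrees almost everywhere with a continuous function.
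\end{lemma}

\begin{proof}
Fix $y\in Y$ and apply Theorem \ref{equi} to the points $(T^{t+p_i(n)}y)_{i=0}^d$ of $Y^{d+1}$. Let $\lambda$ be the limit measure and $H\leq G^{d+1}$ the subgroup. Put $\Phi(y_0,\ldots,y_d)=g_1(y_1)\cdots g_d(y_d)$. Averaging first in $t$ and using unique ergodicity, we find that the zeroth marginal of $\lambda$ is $m$ and that
\[
\int g(y_0)\,\Phi\,d\lambda=\int g\,\varphi\,dm\qquad(g\in C(Y)).
\]
In other words, $\varphi=\E_\lambda(\Phi|y_0)$. Let $b=(b_0,\ldots,b_d)\in H$. Since $b$ preserves $\lambda$, we have $\varphi\circ b_0=\E_\lambda(\Phi\circ b|y_0)$, and so
\begin{equation}\label{modulus}
\|\varphi\circ b_0-\varphi\|_{L^\infty(m)}\leq\|\Phi\circ b-\Phi\|_\infty.
\end{equation}
The homomorphism $H\to G$, $b\mapsto b_0$, has surjective differential. Otherwise the orbits of its image in $Y$ would be null by Sard's theorem, whereas finitely many of them carry $m$. It is therefore an open map, and \eqref{modulus} shows that $\|\varphi\circ a-\varphi\|_{L^\infty(m)}\to0$ as $a$ tends to the identity of $G$. Hence the convolutions of $\varphi$ with an approximate identity in $C_c(G)$ converge to $\varphi$ in $L^\infty(m)$. They are continuous and $m$ has full support, so they converge uniformly.
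\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Fix an ergodic measure $\mu$ on $X$. Choose $x_0\in V_0$ and $a\in\Z$ with $T^{p_i(a)}x_0\in V_i$ for all $i$. If $p_i$ is linear, let $f_i=1_{V_i}$. If $p_i$ is nonlinear, use (N) to choose $f_i:X\to[0,1]$ that vanishes outside $V_i$, is positive at $T^{p_i(a)}x_0$, and is lifted from a continuous function on a topological nilsystem factor. Put $\psi=D(f_1,\ldots,f_d)$. The function $1_{V_0}\prod_iT^{p_i(a)}f_i$ is positive near $x_0$, so Theorem \ref{BL} gives $\int_{V_0}\psi\,d\mu>0$. Fix $\delta>0$ with $\mu(V_0\cap\{\psi>2\delta\})>0$.

We approximate $\psi$ in $L^\infty(\mu)$. If $p_i$ is linear with slope $c_i$ and $u\geq0$ is bounded, then
\begin{equation}\label{linear}
\lim_{N\to\infty}\frac1N\sum_{n=1}^NT^{p_i(n)}u\leq|c_i|\int u\,d\mu\qquad\text{almost everywhere},
\end{equation}
because by ergodicity $|c_i|$ consecutive translates of the left side add up to the right side. Let $s$ be as in Theorem \ref{HKL}. For linear $p_i$, choose $g_i:X\to[0,1]$, lifted from a continuous function on a measurable nilsystem factor, with
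\[
\|\E(f_i|Z_s)-g_i\|_{L^1(\mu)}\leq\frac{\delta}{d|c_i|}.
\]
For nonlinear $p_i$, let $g_i=f_i$. Replacing $f_i$ by $\E(f_i|Z_s)$ at the linear indices does not change $\psi$. The inequality $|\prod v_i-\prod w_i|\leq\sum|v_i-w_i|$ for numbers in $[0,1]$, together with \eqref{linear}, now gives $|\psi-D(g_1,\ldots,g_d)|\leq\delta$ almost everywhere.

All the $g_i$ are lifted from continuous functions on one minimal nilsystem $Y$, through a measurable factor map $\rho:X\to Y$. By Lemma \ref{continuous}, some $\varphi\in C(Y)$ satisfies
\begin{equation}\label{uniform}
|\psi-\varphi\circ\rho|\leq\delta\qquad\text{almost everywhere}.
\end{equation}
Take an invariant set of full measure on which \eqref{uniform} holds, $\rho T=T\rho$, and a fixed subsequence of the averages defining $\psi$ converges to $\psi$. In this set choose $x\in V_0$ with $\psi(x)>2\delta$. Then $\varphi(\rho x)>\delta$, so
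\[
S=\{t\in\Z:\varphi(T^t\rho x)>\delta\}
\]
is a nil-Bohr$_0$ set. For $t\in S$, \eqref{uniform} gives $\psi(T^tx)>0$. Hence $\prod_if_i(T^{t+p_i(h)}x)>0$ for infinitely many $h\in\N$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The value of $k$ matters only in the next proposition.

\begin{proposition}\label{nil}
Let $p\in\Z[n]^d$ be essentially distinct and $k>c(p)$. Let $Y$ be a minimal nilsystem, $\theta:Y\to Z_k$ the projection, and $V_1,\ldots,V_d\subset Y$ open. Then every finite $F\subset R_p(\theta V)$ has a translate contained in $R_p(V)$.
\end{proposition}

\begin{proof}
Put $g_i=\E(1_{V_i}|Z_k)$ and
\[
\alpha(n)=\int\prod_iT^{p_i(n)}1_{V_i}\,dm,\qquad\beta(n)=\int\prod_iT^{p_i(n)}g_i\,dm.
\]
Exchanging one function at a time and applying Lemma \ref{null}, we see that $|\alpha-\beta|$ has mean zero. For each $a\in F$, the function $\prod_iT^{p_i(a)}g_i$ is positive on a nonempty open set, by \eqref{positive}. By minimality there are $r_a\in\Z$ such that
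\[
\gamma(n)=\int\prod_{a\in F}\prod_iT^{p_i(n+a)+r_a}g_i\,dm
\]
is positive at $n=0$. Theorem \ref{BL} then shows that $\gamma$ has positive lower mean, so some $n$ satisfies $\gamma(n)>\sum_{a\in F}|\alpha(n+a)-\beta(n+a)|$. Since $0\leq g_i\leq1$, we have $\beta(n+a)\geq\gamma(n)$. Hence $\alpha(n+a)>0$ for every $a\in F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A=R_p((\pi_kU)^\circ)$ and $B=R_p(U)$. By Lemma \ref{inclusions}, $B\subset A\subset R_p(\pi_k\wh U)$. Let $F\subset A$ be finite. For each $a\in F$ there are $z_a\in X_k$ and points $x_{a,i}\in\wh U_i$ with $\pi_kx_{a,i}=T^{p_i(a)}z_a$. By (N), there are a factor map $\rho:X\to Y$ onto a minimal nilsystem and open sets $V_i\subset Y$ with
\[
x_{a,i}\in\rho^{-1}V_i\subset\wh U_i\qquad(a\in F,\ 1\leq i\leq d).
\]
Let $\theta$ be the projection of $Y$ onto its factor $Z_k$. As $Z_k$ is a $k$-step nilsystem, the maximality of $X_k$ gives a factor map $\sigma$ with $\theta\rho=\sigma\pi_k$. Then $T^{p_i(a)}\sigma z_a=\theta\rho x_{a,i}\in\theta V_i$, so $F\subset R_p(\theta V)$.

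By Proposition \ref{nil}, a translate of $F$ lies in $R_p(V)\subset R_p(\wh U)$. Corollary \ref{simul}, applied to this translate, shows that $\{n:F+n\subset B\}$ is syndetic. Lemma \ref{window} completes the proof.
\end{proof}

We end with a remark on the step. In \cite{Kousek} the complexity is the least $c$ for which $Z_c$ is characteristic, in all ergodic systems, for the $L^2$ averages of $\prod_iT^{p_i(n)}f_i$. Integrating shows that such a $c$ is at least our $c(p)$. (If $p_j$ is constant and $\E(f_j|Z_c)=0$, project the other functions to $Z_c$; the integrals then vanish.) We proved Theorem \ref{main} for every $k>c(p)$, so it holds with $k=c+1$ under that definition too.

\end{document}
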